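\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lt}{lt}

\title{Isotropic algebraic groups of arbitrarily large dimension\\ act on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an isotropic, absolutely simple, adjoint group over an infinite field~$K$. We classify all actions on the circle of the simple group $G(K)^+$ generated by its unipotent radicals. Nontrivial actions require $G$ to have relative root system~$A_1$, and their semiconjugacy classes then correspond to certain total orders on the root group. Over a number field this leaves only the linear-fractional actions of $\PSL(2,K)$. Over other fields it does not: actions occur in each of the classical families $A$, $B$, $C$, $D$, in unbounded dimension. The actions of $\PSL(2,K)$ are parametrized by semiorderings of~$K$, rather than orderings. For countable~$K$, their Euler classes compute the Gromov seminorm on $H_2(\PSL(2,K);\Z)$.
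\end{abstract}

\section{Introduction}

A theorem of \'E.~Ghys \cite{Ghys99} says that an irreducible lattice in a semisimple Lie group of higher rank can act on the circle without a finite orbit only when the Lie group has a factor locally isomorphic to $\PSL(2,\R)$. Up to semiconjugacy and finite covers, the action then comes from that factor. (See also \cite{BM,Witte}, the extension to $S$-arithmetic groups in \cite{WZ}, and the results on the line in \cite{LM,DH}.) Thus the circle actions of these groups come from real places at which the algebraic group becomes~$\SL_2$. For linear representations, the corresponding rigidity theorem has a counterpart over every infinite field, due to A.~Borel and J.~Tits \cite{BT73}. This raises the same question for the circle.

Throughout, $K$ is an infinite field and $G$ is an isotropic, absolutely simple, adjoint $K$-group. We let $\Gamma=G(K)^+$ be the group generated by the $K$-points of the unipotent radicals of the parabolic $K$-subgroups. It is a simple group \cite{Tits64}, and we give it no topology.

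\begin{prob}\label{Prob}
Determine all homomorphisms $\varphi\colon\Gamma\to\Homeo^+(S^1)$. In particular, does every nontrivial one come from an isomorphism $G\cong\PGL_2$ and an ordering of the field~$K$?
\end{prob}

We solve the first part, and answer the second negatively. Suppose $K$ has characteristic zero and the relative root system of~$G$ is~$A_1$. Fix opposite proper parabolic $K$-subgroups $P_\infty$ and~$P_0$. The group $U$ of $K$-points of the unipotent radical of~$P_\infty$ is a $K$-vector space, on which $H=\Gamma\cap P_\infty\cap P_0$ acts linearly by conjugation. We call a total order on~$U$ \emph{admissible} if it is invariant under translations and under~$H$. It is \emph{separable} if it has a countable dense subset, which is automatic for countable~$K$. By a \emph{semiconjugacy} we mean a continuous, monotone, equivariant map of degree one.

\begin{thm}\label{Main}
\leavevmode
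\begin{enumerate}
\item\label{Main1} If $\Gamma$ has a nontrivial orientation-preserving action on~$S^1$, then $K$ is formally real and the relative root system of~$G$ is~$A_1$.
\item\label{Main2} If $K$ has characteristic zero and the relative root system is~$A_1$, then each separable admissible order~$<$ on~$U$ yields a faithful, minimal action $\varphi_<$ of~$\Gamma$ on~$S^1$.
\item\label{Main3} Every nontrivial $\varphi\colon\Gamma\to\Homeo^+(S^1)$ is semiconjugate to $\varphi_<$ for exactly one such order.
\end{enumerate}
\end{thm}

Admissible orders exist on root groups of any dimension:

\begin{thm}\label{Ex}
The group $\Gamma$ acts faithfully and minimally on~$S^1$ in the following cases:
\begin{enumerate}
\item\label{Ex1} $K=\Q(x_1,\dots,x_n)$, with $n\ge3$, and $G$ is the adjoint group of the quadratic form
\[ t_0t_{n+1}+x_1t_1^2+\dots+x_nt_n^2; \]
\item\label{Ex2} $G$ is a suitable group of type $A_{2d-1}$ $(d\ge3)$ or $C_{2^m}$ $(m\ge1)$ over a finitely generated field.
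\end{enumerate}
\end{thm}

In case~(\ref{Ex1}), we may embed $K$ in~$\R$ with any signs for the~$x_i$. So, for all $p,q\ge1$ with $p+q\ge5$, the Lie group $\mathrm{PSO}(p,q)^\circ$ has a dense simple subgroup that acts minimally on the circle.

By the tables of \cite{Tits66}, a group with relative root system~$A_1$ has absolute type $A_{2d-1}$, $B_n$, $C_{2^m}$, $D_n$ or~$E_7$. Hence the two theorems, together with $\PGL_2$ over~$\Q$, determine which absolute types occur, with one exception. We do not decide whether a group of type~$E_7$ can have an admissible order.

A \emph{semiordering} of~$K$, in the sense of A.~Prestel \cite{Prestel}, is a subset $T\ni1$ with
\begin{equation}\label{semi}
 T+T\subseteq T,\qquad t^2T=T\ \ (t\in K^\times),\qquad K^\times=T\sqcup(-T).
\end{equation}
It need not be closed under multiplication. For example, declare an element of $\Q(x,y)$ with lexicographic leading term $c\,x^iy^j$ to be positive if $(-1)^{ij}c>0$. Then $x$ and~$y$ are positive, but $xy$ is not.

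\begin{cor}\label{Cor}
\leavevmode
\begin{enumerate}
\item\label{Cor1} Up to conjugacy in $\Homeo(S^1)$, the minimal actions of $\PSL(2,K)$ on~$S^1$ correspond bijectively to the separable semiorderings of~$K$.
\item\label{Cor2} If $K$ is a number field or~$\R$, and $\varphi$ is nontrivial, then $G\cong\PGL_2$, and $\varphi$ is semiconjugate, up to orientation, to the linear-fractional action given by an embedding $K\hookrightarrow\R$.
\end{enumerate}
\end{cor}

With the actions that come from semiorderings included, the Milnor--Wood inequality is sharp on every homology class. Let $e(\varphi)$ denote the Euler class of~$\varphi$.

\begin{thm}\label{Norm}
If $K$ is countable and formally real, then the Gromov seminorm of every $\alpha\in H_2(\PSL(2,K);\Z)$ is
\[ \|\alpha\|=2\max_\varphi\,\langle e(\varphi),\alpha\rangle, \]
where $\varphi$ ranges over all orientation-preserving actions on~$S^1$. In particular, $\|\alpha\|$ is an even integer.
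\end{thm}

The number-field case of Corollary~\ref{Cor}(\ref{Cor2}) is what the results of \cite{Ghys99,WZ} lead one to expect. We know of no earlier treatment of Problem~\ref{Prob} over general fields, and no earlier action of a group $G(K)^+$ of absolute rank greater than one on the circle.

Several ingredients have precedents. L.~Lifschitz and D.~Morris \cite{LM} read an order on a unipotent subgroup from one of its orbits, use its invariance under diagonal elements, and compare it with the opposite unipotent subgroup; we use this technique in Section~\ref{S2}. For groups of rank one and ordered Jordan algebras, the passage from an order to an invariant cyclic order is close to work of W.~Bertram \cite{Bertram} on partial cyclic orders. The orders in Theorem~\ref{Ex}(\ref{Ex2}) are Baer orderings of division rings with involution, which S.~Holland \cite{Holland} studied, and leading-term constructions like ours are standard in that subject and in~\cite{Prestel}.

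\section{Proof of Theorem~\ref{Main}(\ref{Main1})}\label{S2}

\begin{notation}
Let $S$ be a maximal $K$-split torus of~$G$, with relative root spaces~$\g_\alpha$. For a parabolic $K$-subgroup~$P$, let $U_P$ be the group of $K$-points of its unipotent radical. In $\SL(2,K)$, put
\[
\overline t=\begin{bmatrix}1&t\\0&1\end{bmatrix},\qquad
\underline t=\begin{bmatrix}1&0\\t&1\end{bmatrix},\qquad
\hat s=\begin{bmatrix}s&0\\0&1/s\end{bmatrix}.
\]
\end{notation}

We use the following standard facts.
\begin{enumerate}
\item[(a)] If $P$ and $P'$ are opposite proper parabolic $K$-subgroups, then $U_P$ and $U_{P'}$ generate~$\Gamma$ \cite[\S6]{BT73}.
\item[(b)] If $G$ has $K$-rank one, let $X$ be the set of proper parabolic $K$-subgroups. Any two distinct elements of~$X$ are opposite, and $U_p$ is simply transitive on $X\smallsetminus\{p\}$, for each $p\in X$ \cite[\S4]{BT65}.
\item[(c)] In characteristic zero, let $0\ne e\in\g_\alpha$. By the graded Jacobson--Morozov theorem, there are $f\in\g_{-\alpha}$ and a $K$-homomorphism $\iota\colon\SL_2\to G$ with $\iota(\overline t)=\exp(te)$ and $\iota(\underline t)=\exp(tf)$. The image of the diagonal torus is split and centralizes~$S$, so it lies in~$S$. We have $\iota(\SL(2,K))\subseteq\Gamma$, and this subgroup contains an element of order~$3$.
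\item[(d)] An element of $\Homeo^+(S^1)$ that has finite order and fixes a point is trivial.
\item[(e)] An amenable subgroup of $\Homeo^+(S^1)$ preserves a probability measure. The rotation number $\rot$ is a homomorphism on this subgroup, and its kernel fixes the support of the measure pointwise \cite[\S6]{Ghys01}.
\end{enumerate}

Let $\varphi$ be nontrivial. Since $\Gamma$ is simple, $\varphi$ is faithful, and we omit it from the notation. Write $F_P$ for the set of fixed points of~$U_P$.

\medskip
\emph{Step 1: $K$ has characteristic zero, and every $F_P$ is nonempty.}
It suffices to consider a minimal parabolic $P\supset S$. The group $U_P$ is nilpotent, so (e) applies to it. In positive characteristic, $U_P$ is an infinite group of finite exponent, which $\rot$ embeds in $\R/\Z$, by (d) and~(e). This is impossible.

So the characteristic is zero. For $e\in\g_\alpha$, the element $\iota(\hat2)$ conjugates $\exp e$ to its fourth power. Therefore $3\rot(\exp e)=0$. Applying this to $e/3$ gives $\rot(\exp e)=0$. Such elements generate~$U_P$, so $U_P$ has a fixed point, by~(e).

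If $P$ and $P'$ are opposite, then
\begin{equation}\label{disj}
F_P\cap F_{P'}=\emptyset .
\end{equation}
Indeed, a common point would be fixed by~$\Gamma$, by~(a), and this contradicts (c) and~(d).

\medskip
\emph{Step 2: $G$ has $K$-rank one.}
Otherwise, there are opposite proper parabolics $P$ and~$P'$, such that the Levi subgroup $P\cap P'$ contains the image of a homomorphism~$\iota$ as in~(c). The group $\iota(\SL(2,K))$ preserves both $F_P$ and~$F_{P'}$. Consider the components of $S^1\smallsetminus(F_P\cup F_{P'})$ that have one endpoint in each of these sets. By~\eqref{disj}, they form a finite, nonempty family. Our group permutes them and preserves their cyclic order. Being perfect, it preserves each of them, so it fixes their endpoints. This contradicts (c) and~(d).

\medskip
\emph{Step 3: each $p\in X$ determines finitely many arcs, and these arcs interlace.}
Call a component of $S^1\smallsetminus F_p$ a \emph{gap of~$p$} if it meets~$F_q$, where $q\in X\smallsetminus\{p\}$. This does not depend on~$q$, because $U_p$ preserves every component of $S^1\smallsetminus F_p$ and is transitive on $X\smallsetminus\{p\}$. By~\eqref{disj}, the number~$k$ of gaps is finite and nonzero. It is the same for all~$p$, since $\Gamma$ is transitive on~$X$.

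The complement of the gaps of~$p$ consists of $k$ closed arcs (possibly single points), which we call the \emph{blocks of~$p$}. They cover~$F_p$, their endpoints lie in~$F_p$, and they miss $F_q$ for all $q\neq p$. If two closed arcs meet, one contains an endpoint of the other, so blocks of distinct elements of~$X$ are disjoint. It follows that each gap of~$p$ contains at least one block of~$q$. Since there are $k$ of each,
\begin{equation}\label{inter}
\text{each gap of $p$ contains exactly one block of $q$, for all $q\ne p$.}
\end{equation}
In other words, the blocks of $p$ and of $q$ alternate around the circle.

\medskip
\emph{Step 4: the order on~$U$.}
Let $\infty,0\in X$ be the two parabolics containing~$S$. Put $U=U_\infty$, and let $H$ be the stabilizer in~$\Gamma$ of both points. Identify $U$ with $X\smallsetminus\{\infty\}$ by $u\mapsto u\cdot0$.

For distinct $q,r\in X\smallsetminus\{\infty\}$, write $q<r$ if the block of~$q$ precedes the block of~$r$ in a gap of~$\infty$. The choice of gap is immaterial. For, if two consecutive gaps gave different answers, the blocks of $q$ and~$r$ would not alternate. Thus $<$ is a total order on~$U$. It is invariant under the stabilizer of~$\infty$, that is, under left translations and under conjugation by~$H$.

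Suppose $\alpha$ and $2\alpha$ are both positive roots, and apply (c) to a nonzero element of~$\g_{2\alpha}$. The cocharacter $s\mapsto\iota(\hat s)$ of~$S$ has weight~$2$ on~$\g_{2\alpha}$, hence weight~$1$ on~$\g_\alpha$. So $\iota(-I)\in H$ inverts $\exp x$, for every $x\in\g_\alpha$. No automorphism preserving a left-invariant order can invert a nontrivial element. Therefore, the root system is~$A_1$, and $<$ is admissible.

Finally, $\iota(\hat s)$ now acts on~$U$ as multiplication by~$s^2$. If $a>0$, then $(s_1^2+\dots+s_m^2)a>0$ for all nonzero $s_1,\dots,s_m$. So $K$ is formally real.\qed

\section{Other parts of Theorem~\ref{Main}}

We keep the identification $X=U\cup\{\infty\}$. For nonzero $a\in U$, let $\iota_a$ be the homomorphism in~(c) with $\iota_a(\overline1)=a$. The element $\iota_a(-I)$ acts trivially on the Lie algebra of~$G$, so it is trivial, because $G$ is adjoint. Hence $\iota_a$ factors through $\PSL(2,K)$.

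The upper triangular matrices fix $\infty\in X$, and $0$ is the only point of~$X$ fixed by $\iota_a(\underline1)$. Therefore, the map
\begin{equation}\label{line}
\mathbb P^1(K)\to X,\qquad \infty\mapsto\infty,\quad t\mapsto ta
\end{equation}
is $\iota_a$-equivariant.

\medskip
(\ref{Main2}) Let $<$ be admissible. For distinct $p,q,r\in X$, choose $\gamma\in\Gamma$ with $\gamma p=\infty$. Put $o(p,q,r)=1$ if $\gamma q<\gamma r$, and $o(p,q,r)=-1$ otherwise. The stabilizer of~$\infty$ is $HU$, so $o$ is well defined and $\Gamma$-invariant. For each~$p$, the function $o(p,\cdot,\cdot)$ defines a total order on $X\smallsetminus\{p\}$.

Every triple of distinct points is $\Gamma$-equivalent to some $(\infty,0,a)$. By~\eqref{line}, the transformation $t\mapsto1/(1-t)$ gives an element of~$\Gamma$ that sends this triple to $(0,a,\infty)$. So $o$ is invariant under cyclic permutations of its arguments. Thus it is a $\Gamma$-invariant cyclic order on~$X$.

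The action extends to the Dedekind completion $C_<=\widehat U\cup\{\infty\}$ of this cyclic order. Since $U$ is an ordered $\Q$-vector space, its order is dense and has no endpoints. Hence $C_<$ is homeomorphic to~$S^1$ if the order is separable. Let $\varphi_<$ be the resulting action. It is faithful, because $\Gamma$ is simple. Every $U$-orbit in~$\widehat U$ is unbounded, so every orbit closure contains~$\infty$, and therefore contains the dense set~$X$. So $\varphi_<$ is minimal.

\medskip
(\ref{Main3}) Let $<$ be the order constructed from~$\varphi$ in Step~4. We first show that $k=1$. Fix $a>0$, and put
\[ u=\iota_a(\overline1),\qquad v=\iota_a(\underline{-1}),\qquad w=uvu . \]
Then $w^2=1$, and $w$ interchanges $0$ and~$\infty$. Let $B$ be a block of~$\infty$. Let $B_{-a}$ and $B_0$ be the blocks of $-a$ and~$0$ in the gap that follows~$B$. Since $-a<0$, the blocks $B$ and $B_{-a}$ both lie in the gap of~$0$ that ends at~$B_0$.

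Now $v\in U_0$ preserves that gap, and $v\infty=-a$, so \eqref{inter} gives $vB=B_{-a}$. Likewise, $u\in U_\infty$ preserves $B$ and the gap after it, so $uB_{-a}=B_0$. Hence $wB=B_0$. This means that $w$ rotates the $2k$ blocks of $\infty$ and~$0$ by one step. Since $w^2=1$, we have $k=1$.

So each $p\in X$ has a single block~$B_p$. These arcs are disjoint, they satisfy $\gamma B_p=B_{\gamma p}$, and their cyclic order is~$o$. Identify $S^1\smallsetminus B_\infty$ with~$\R$. Define $\pi\colon S^1\to C_<$ by $\pi(B_\infty)=\infty$ and
\[ \pi(x)=\sup\{\,u\in U \mid \min B_u\le x\,\}\qquad(x\notin B_\infty), \]
where a supremum equal to $\pm\infty$ is read as~$\infty$. This map is monotone and sends $B_p$ to~$p$. Because the order on~$U$ is dense, $\pi$ sends $\sup\bigcup_{u<\xi}B_u$ to~$\xi$, for each $\xi\in\widehat U$. Being monotone and surjective, $\pi$ is continuous, and it has degree one. In particular, $C_<$ is separable, so the order~$<$ is separable.

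We claim that $\pi$ is the only monotone map of degree one that sends each $B_p$ to~$p$. Suppose $\pi'$ is another, with $\pi'(x)\neq\pi(x)$. Choose $p,q\in X$ that separate these two points. Both maps send the arc from $B_p$ to~$B_q$ into the arc from $p$ to~$q$, and similarly with $p$ and~$q$ interchanged. This is a contradiction. Applying the claim to $\gamma\pi\gamma^{-1}$ shows that $\pi$ is equivariant.

Finally, $p$ is the only fixed point of~$U_p$ in any $C_{<'}$. So a semiconjugacy from $\varphi$ to $\varphi_{<'}$ sends $F_p$ to~$p$, for all $p\in X$. This forces $<'$ to be~$<$.\qed

\section{Proof of Theorem~\ref{Ex}}

All the fields here are countable, so it suffices to construct admissible orders.

\medskip
(\ref{Ex1}) Let $V=K^n$, with basis $e_1,\dots,e_n$. Put $b(y,z)=\sum x_iy_iz_i$ and $q(y)=b(y,y)$. Write $\delta_1,\dots,\delta_n$ for the standard basis of~$\Z^n$, and order $(\frac12\Z)^n$ lexicographically. Every nonzero element of~$K$ has a leading term $c\,x^m$, with $c\in\Q^\times$ and $m\in\Z^n$.

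Give $x^me_j$ the degree $m+\frac12\delta_j$. This degree determines $(m,j)$, so every nonzero $y\in V$ has a well-defined leading term $\lt(y)=c\,x^me_j$. Then $\lt(q(y))=c^2x^{2m+\delta_j}$. In particular, $q$ is anisotropic, so $G$ has relative root system~$A_1$, and $U\cong V$.

We first describe~$H$. An element of the special orthogonal group that fixes the two isotropic lines of the hyperbolic plane is a pair $(\lambda,g)\in K^\times\times\SO(q)$. It acts on $U\cong V$ as~$\lambda g$. Write $g$ as a product of an even number of reflections $\sigma_{a_1},\dots,\sigma_{a_{2r}}$. The spinor norm of $(\lambda,g)$ is $\lambda\prod q(a_i)$, and unipotent elements have trivial spinor norm. Hence every element of~$H$ acts as $t^2R_{a_1}\cdots R_{a_{2r}}$, where $t\in K^\times$ and
\[ R_a(y)=-q(a)\,\sigma_a(y)=2b(a,y)\,a-q(a)\,y . \]

Declare $y$, with $\lt(y)=c\,x^me_j$, to be positive if
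\[ c\cdot(-1)^{\sum_{l\ne j}m_l}>0 . \]
A sum of positive vectors is positive, so this defines a translation-invariant total order. It is clearly invariant under multiplication by~$t^2$.

Now let $\lt(a)=c_0x^{m_0}e_i$. The degree of $b(a,y)$ is at most $\deg a+\deg y$, with equality exactly when $i=j$. In that case, $\lt(b(a,y))=c_0c\,x^{m_0+m+\delta_i}$. Therefore
\[
\lt(R_ay)=
\begin{cases}
\phantom{-}c_0^2c\;x^{m+2m_0+\delta_i}e_j&\text{if }i=j,\\
-c_0^2c\;x^{m+2m_0+\delta_i}e_j&\text{if }i\ne j.
\end{cases}
\]
If $i=j$, then neither the sign of the coefficient nor the parity of $\sum_{l\neq j}m_l$ changes. If $i\ne j$, then both change. So $R_a$ preserves the order, which is therefore admissible.

\medskip
(\ref{Ex2}) Let $E\subset\C$ be a number field that is stable under complex conjugation. Consider the $E$-algebra with invertible generators $X_1,\dots,X_n$ and relations $X_iX_j=\zeta_{ij}X_jX_i$, where $\zeta_{ij}=\zeta_{ji}^{-1}\in E$ are roots of unity and $\zeta_{ii}=1$. It is a domain that is finite over its center, so its ring of central fractions is a division algebra~$D$. Let $*$ be the involution that is complex conjugation on~$E$ and fixes each~$X_i$. Let $K$ be the field of $*$-fixed central elements, and let $G$ be the adjoint group of the skew-hermitian form $y_1^*z_2-y_2^*z_1$ on~$D^2$. We consider two cases.
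\begin{itemize}
\item Take $n=2$, let $\zeta_{12}$ be a primitive $d$-th root of unity with $d\ge3$, and put $E=\Q(\zeta_{12})$. Then $D$ has degree~$d$ and $*$ is of the second kind. So $G$ has type $A_{2d-1}$.
\item Take $n=2m$ and $E=\Q$. Let $X_{2i-1}$ and $X_{2i}$ anticommute, and let all other pairs commute. Then $D$ has degree~$2^m$ and $*$ is orthogonal. So $G$ has type~$C_{2^m}$.
\end{itemize}
In both cases the relative root system is~$A_1$, and $U=\{y\in D\mid y^*=y\}$. Every element of~$H$ is represented by a matrix $\operatorname{diag}(a,(a^*)^{-1})$, and acts by $y\mapsto aya^*$.

The lexicographic leading monomial $\lt$ is multiplicative on~$D^\times$ and commutes with~$*$. For each class in $\Z^n/2\Z^n$ that contains the exponent of a nonzero hermitian monomial, fix one such monomial~$\mu$. For nonzero $y\in U$, there is a unique expression
\[ \lt(y)=r\,X^\beta\mu\,(X^\beta)^*, \]
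where $r\in E\cap\R$, $\beta\in\Z^n$, and $\mu$ is one of the chosen monomials. Declare $y$ to be positive if $r>0$. Sums of positive elements are positive. If $\lt(a)X^\beta=cX^{\beta'}$, then
\[ \lt(aya^*)=|c|^2r\,X^{\beta'}\mu\,(X^{\beta'})^* . \]
So the order is admissible.\qed

\section{Proofs of Corollary~\ref{Cor} and Theorem~\ref{Norm}}

\begin{proof}[Proof of Corollary~\ref{Cor}]
(\ref{Cor1}) Here $U=K$, and $H$ acts by multiplication by squares. So the admissible orders are those whose positive cone satisfies~\eqref{semi}. Reversing the orientation of the circle replaces $T$ by~$-T$, and exactly one of these sets contains~$1$. A semiconjugacy from a minimal action is a conjugacy, so Theorem~\ref{Main} gives the result.

(\ref{Cor2}) Let $<$ be admissible, and put $U_\R=\bigoplus_{v\mid\infty}U\otimes_KK_v$. (This is $U$ itself if $K=\R$.) The positive elements generate a proper convex cone in~$U_\R$, so some nonzero real linear functional~$\ell$ is nonnegative on them. Every $u\in U$ with $\ell(u)>0$ is positive, and $U$ is dense in~$U_\R$. Hence $\ell$ is unique up to a positive scalar, so it is an eigenvector for~$H$.

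The group $\Gamma$ is Zariski dense in the real algebraic group $\prod_vG(K_v)$. Intersecting with the big cell shows that $H$ is Zariski dense in $\prod_vL(K_v)$, where $L=P_\infty\cap P_0$. So $\ell$ is an eigenvector for this product, and is therefore supported on a single summand $U\otimes_KK_v$. An abelian unipotent radical of an absolutely simple group is an absolutely irreducible module for the Levi subgroup. Since $S(K_v)$ acts by scalars that span $K_v$ over~$\R$, the summand is irreducible over~$\R$. It must therefore have real dimension one.

Thus $\dim_KU=1$, so $G\cong\PGL_2$, and $\ell$ is a multiple of a real embedding of~$K$. This embedding determines the order up to sign.
\end{proof}

The cocycles in the next proof are real-valued specializations of the Witt class \cite{Nekovar,BG}. The last step is Prestel's argument relating semiorderings to weakly isotropic forms \cite{Prestel}.

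\begin{proof}[Proof of Theorem~\ref{Norm}]
The inequality $\|\alpha\|\ge2\langle e(\varphi),\alpha\rangle$ is the Milnor--Wood inequality. For the converse, we use three standard facts from \cite{Frigerio}:
\begin{itemize}
\item $\|\alpha\|$ is the supremum of $\langle c,\alpha\rangle$ over the bounded classes of norm at most~$1$;
\item bounded cohomology is computed isometrically by the invariant, alternating, bounded cochains on any set with amenable stabilizers, such as $\mathbb P^1(K)$;
\item the real Euler class of an action is, up to a universal sign, half of the class of the orientation cocycle.
\end{itemize}

Let $c$ be an invariant, alternating $2$-cocycle on $\mathbb P^1(K)$, and put $s(a)=c(\infty,0,a)$ for $a\in K^\times$. Invariance and alternation give $s(t^2a)=s(a)$ and $s(-a)=-s(a)$. Applying $t\mapsto-1/t$ shows that $c(0,a,a+b)=s(ab(a+b))$. So the cocycle identity at $(\infty,0,a,a+b)$ reads
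\begin{equation}\label{witt}
s(a)+s(b)=s(a+b)+s\bigl(ab(a+b)\bigr)\qquad(a,\ b,\ a+b\neq0).
\end{equation}
Let $\Sigma$ be the set of nonempty sums of nonzero squares. It does not contain~$0$. Suppose $t_1,t_2\in\Sigma$ satisfy $s(t_ia)=s(a)$ for all~$a$. Then \eqref{witt}, applied to $t_1a$ and $t_2a$, shows that $t_1+t_2$ has the same property. Hence $s(ta)=s(a)$ for all $t\in\Sigma$.

Evaluating on a cycle that represents~$\alpha$, we obtain $a_1,\dots,a_m\in K^\times$, such that
\[ \langle c,\alpha\rangle=s(a_1)+\dots+s(a_m)\quad\text{for every such }c . \]
Choose a list with this property and with $m$ minimal. Clearly $\|\alpha\|\le m$.

Let $M$ be the set of sums $\sum_{i\in I}t_ia_i$, with $I\neq\emptyset$ and $t_i\in\Sigma$. We claim that $0\notin M$. Otherwise, take a vanishing sum with $I$ minimal, and replace each $a_i$, for $i\in I$, by $t_ia_i$. By~\eqref{witt}, we may repeatedly replace a pair $(a,b)$ in the list by $(a+b,\,ab(a+b))$. This eventually produces a pair $(b,-b)$. That pair can be deleted, contrary to the minimality of~$m$.

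By Zorn's lemma, there is a maximal set $T\supseteq M$ that avoids~$0$ and is closed under addition and under multiplication by~$\Sigma$. If $x\in K^\times$ and $-x\notin T$, then $T\cup\Sigma x\cup(T+\Sigma x)$ has the same properties, so $x\in T$. Thus $T$ satisfies~\eqref{semi}, and defines an admissible order~$<$. The orientation cocycle of $\varphi_<$ has $s(a_i)=1$ for every~$i$, so it takes the value~$m$ on~$\alpha$. Hence $\varphi_<$, or its reverse, satisfies $2\langle e(\varphi),\alpha\rangle=m\ge\|\alpha\|$.
\end{proof}

\end{document}
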